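# On isolated singularities with no asymptotic profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider positive solutions of
$$\Delta u=v^p,\quad \Delta v=u^q\qquad\text{and of}\qquad \Delta^2u=u^p$$
in a punctured ball of $\mathbb R^N$. They obey scale-invariant upper bounds, for the system when $pq>1$ and for the equation when $p$ is subcritical. We show that the rescaled solutions need not converge at the singular point. For $N=3$, $N=4$ and all large $N$, the system has logarithmically spiralling solutions for an open set of exponents $p,q>1$. For all large $N$ and an interval of subcritical exponents, the biharmonic equation has solutions whose rescaled spherical means oscillate periodically in $\log|x|$. No blow-up limit of these solutions is homogeneous.

**Contents.** 1. Introduction. 2. Spiral solutions and a Pohozaev type identity. 3. Profiles without reflection symmetry when $p=q$. 4. Proof of Theorem 1.1. 5. The biharmonic equation and proof of Theorem 1.2. Appendix A.

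## 1. Introduction

This paper concerns the behaviour at the origin of positive solutions of the absorption system
$$\Delta u=v^p,\qquad \Delta v=u^q\qquad\text{in } B_1\setminus\{0\}\subset\mathbb R^N, \tag{1.1}$$
and of the biharmonic Lane–Emden equation
$$\Delta^2u=u^p\qquad\text{in } B_1\setminus\{0\}\subset\mathbb R^N, \tag{1.2}$$
where $N\ge3$ and $p,q>1$.

A pair $(c_1|x|^{-\gamma},c_2|x|^{-\xi})$ can solve (1.1) only if
$$\gamma=\frac{2(p+1)}{pq-1},\qquad \xi=\frac{2(q+1)}{pq-1}.$$
Put $\ell(\zeta)=\zeta(\zeta+2-N)$, $\ell_1=\ell(\gamma)$ and $\ell_2=\ell(\xi)$. A positive solution of this form exists when $\gamma,\xi>N-2$, with
$$c_1^{pq-1}=\ell_1\ell_2^p,\qquad c_2^{pq-1}=\ell_2\ell_1^q.$$

For the single equation $\Delta u=u^q$, Brezis–Véron [3] and Véron [15] classified the isolated singularities of positive solutions. In particular, $|x|^{2/(q-1)}u(x)$ always has a limit. In the plane, Chen–Matano–Véron [5] proved that the rescaled solution converges even if it changes sign, although the limit may then depend on the angle. System (1.1) has no comparison principle. Its study was begun by Yarur [17] and by Bidaut-Véron and Grillot, who proved the following.

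**Theorem** (Bidaut-Véron–Grillot [2]). *If $pq>1$, every nonnegative solution of (1.1) satisfies $u\le C|x|^{-\gamma}$ and $v\le C|x|^{-\xi}$ near $0$.*

They also described the possible types of singularity and found that these are often anisotropic. Radial solutions were studied further by Bidaut-Véron, García-Huidobro and Yarur [1]. These works leave open the basic question about the strongest singularities:

> Does $\big(r^\gamma u(r\,\cdot),\,r^\xi v(r\,\cdot)\big)$ converge on $S^{N-1}$ as $r\to0$?

The same question arises for (1.2), where $\gamma=4/(p-1)$. For $N\ge5$ and $1<p<\frac{N+4}{N-4}$, the bound $u\le C|x|^{-\gamma}$ holds with no further hypothesis [11, Theorem 1.1]. Yang [16] proved that $|x|^\gamma u$ converges when $\frac N{N-4}<p<\frac{N+4}{N-4}$, by means of a monotonicity formula. At the conformally invariant exponent there are radial solutions that oscillate periodically in $\log|x|$; see Frank–König [8].

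For $p<\frac N{N-4}$, the classification of Soranzo [14] and Caristi–Mitidieri–Soranzo [4] assumes $-\Delta u\ge0$. Huang, Li and Yang [11] asked whether such sign assumptions can be removed, and removed them above the Serrin exponent. To our knowledge, convergence without a sign assumption has remained undecided below that exponent.

We answer both convergence questions in the negative. Let $R_t$ be the rotation through the angle $t$ in the $(x_1,x_2)$-plane. Put $p_*=1+2/\gamma_*$, where
$$\gamma_*=\sqrt{37}\ \ (N=3),\qquad \gamma_*=\tfrac{1+\sqrt{585}}2\ \ (N=4),\qquad \gamma_*=\tfrac{N-3+\sqrt{(N+3)^2+8}}2\ \ (N\ge5).$$

**Theorem 1.1.** *Let $N=3$, $N=4$, or $N$ be sufficiently large. There exist $\delta>0$ and an open set $\mathcal O\subset(1,2)^2$ containing $\{(p,p):p_*-\delta<p<p_*\}$ with the following property. For every $(p,q)\in\mathcal O$ with $p\ne q$, system (1.1) has a smooth positive solution in $\mathbb R^N\setminus\{0\}$ of the form*
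$$u(r\vartheta)=c_1r^{-\gamma}\,U(R_{\kappa\log r}\vartheta),\qquad v(r\vartheta)=c_2r^{-\xi}\,V(R_{\kappa\log r}\vartheta),\qquad \vartheta\in S^{N-1}, \tag{1.3}$$
*where $\kappa\neq0$ and $U$ is not invariant under the rotations $R_t$. In particular, $r^\gamma u(r\,\cdot)$ has no limit as $r\to0$.*

**Theorem 1.2.** *There exist $\nu_1<\nu_2$ and $N_0$ with the following property. If $N\ge N_0$ and*
$$\gamma=\frac4{p-1}=N-1+\frac\nu N,\qquad \nu_1\le\nu\le\nu_2,$$
*then (1.2) has a smooth positive solution in $\mathbb R^N\setminus\{0\}$ such that $r^\gamma u(r\vartheta)$ is periodic in $\log r$ and its mean over $\vartheta\in S^{N-1}$ is not constant.*

**Remark 1.1.** The blow-up limits of these solutions are their own rescalings, and none is homogeneous. A quantity that is monotone in $r$ and compatible with scaling must be constant along them. So, for these exponents, no monotonicity formula can have only homogeneous solutions as its equality cases. This contrasts with [6, 16]. The exponents in Theorem 1.2 are close to $\frac{N+3}{N-1}$, so they are subcritical and lie below $\frac{N}{N-4}$.

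**Remark 1.2.** The two mechanisms differ. In Theorem 1.1, a Pohozaev type identity forces certain profiles without reflection symmetry to rotate. Drift along group orbits is a familiar principle in equivariant dynamics [7, 12], and Guillod–Wittwer [10] found solutions that are scale invariant up to rotation for the planar Navier–Stokes equations. In Theorem 1.2, the Emden–Fowler equation reduces as $N\to\infty$ to a Liénard equation with a limit cycle.

**Remark 1.3.** We do not estimate $N_0$, and we do not treat (1.1) with $p=q$. The dimension enters Theorem 1.1 only through three algebraic conditions, (H1)–(H3) below. We have not checked them in the intermediate dimensions.

**Notation.**
- $\Delta_S$ is the Laplacian of $S^{N-1}$, and $\lambda_k=k(k+N-2)$.
- $\langle\,\cdot\,\rangle$ is the mean over $S^{N-1}$.
- $U_\phi=\partial_\phi U=\frac d{dt}(U\circ R_t)|_{t=0}$.
- $C$ denotes positive constants, which in Section 5 do not depend on $N$.

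## 2. Spiral solutions and a Pohozaev type identity

With $t=\log r$, the Emden–Fowler transformation gives
$$\Delta\big(r^{-\gamma}U(t,\vartheta)\big)=r^{-\gamma-2}\big(\Delta_S+\ell(\gamma-\partial_t)\big)U. \tag{2.1}$$
Put $b_1=2\gamma+2-N$ and $b_2=2\xi+2-N$. Then (1.3) solves (1.1) if and only if
$$\begin{aligned}\Delta_SU+\kappa^2U_{\phi\phi}-b_1\kappa U_\phi+\ell_1(U-V^p)&=0,\\ \Delta_SV+\kappa^2V_{\phi\phi}-b_2\kappa V_\phi+\ell_2(V-U^q)&=0.\end{aligned}\tag{2.2}$$

**Lemma 2.1.** *Every smooth positive solution of (2.2) satisfies*
$$(b_1+b_2)\,\kappa\,\langle U_\phi V_\phi\rangle=(\ell_1-\ell_2)\,\langle UV_\phi\rangle. \tag{2.3}$$

*Proof.* Multiply the first equation by $V_\phi$ and the second by $U_\phi$, add, and integrate. The operator $\partial_\phi$ is skew-symmetric and commutes with $\Delta_S$, so the second-order terms cancel. Also $\langle V^pV_\phi\rangle=\langle U^qU_\phi\rangle=0$ and $\langle VU_\phi\rangle=-\langle UV_\phi\rangle$. ∎

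Thus a profile with $\langle UV_\phi\rangle\ne0$ must rotate when $\ell_1\ne\ell_2$. We first construct such a profile for $p=q$ and then perturb the exponents.

## 3. Profiles without reflection symmetry when $p=q$

On the sphere write $x_1+ix_2=\sqrt s\,e^{i\phi}$. We use a class $\mathcal X$ of functions, an integer $m$ and an eigenvalue $\lambda$ of $-\Delta_S$, chosen as follows.

**(a)** If $N=3$, take $m=4$ and $\lambda=72$. The class $\mathcal X$ consists of the functions of $(s,\phi)$ that are $2\pi/m$-periodic in $\phi$.

**(b)** If $N=4$, pull back the functions in (a) by the Hopf map $(z_1,z_2)\mapsto(2z_1\bar z_2,|z_1|^2-|z_2|^2)$. This map intertwines the rotations $R_t$ and multiplies eigenvalues by $4$. So $m=4$ and $\lambda=288$, and $(s,\phi)$ now denote the coordinates on $S^2$.

**(c)** If $N\geq5$, take $m=2$ and $\lambda=\lambda_4$, and define $\mathcal X$ as in (a).

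In each case the $\lambda$-eigenspace $\mathcal H\subset\mathcal X$ is five-dimensional. Its elements are
$$Y=\sum_{j=-2}^2a_j\,\frac{g_{|j|}(s)}{\langle g_{|j|}^2\rangle^{1/2}}\,e^{ijm\phi},\qquad a_{-j}=\overline{a_j},$$
where $g_0,g_1,g_2$ are monic polynomials of degree $m$.

For $p=q\in(1,2)$, write $\ell=\ell_1=\ell_2$ and set
$$\sigma=(p-1)\ell=2(\gamma+2-N),\qquad \theta=\frac{3p\sigma}{2-p}=\frac{3\sigma(\gamma+2)}{\gamma-2},\qquad c=\frac{p\sigma(2-p)}6,$$
$$h=(\sigma-\Delta_S)^{-1},\qquad f=1+\theta h.$$
The number $(p+1)\ell=2(\gamma+1)(\gamma+2-N)$ increases with $\gamma>N-2$ and equals $\lambda$ at $\gamma=\gamma_*$. With all coefficients evaluated at $p_*$, define on $\mathcal H$
$$Q(Y)=\langle Y^2f(Y^2)\rangle,\qquad J(Y)=\langle Y\,f(Y^2)\,\partial_\phi h(Y^2)\rangle .$$
The quartic $Q$ is positive for $Y\neq0$. By invariance under rotations and reflections in $\phi$,
$$Q=A_1|a_1|^4+A_2|a_2|^4+2A_{12}|a_1|^2|a_2|^2+B\,a_0\operatorname{Re}(a_1^2\overline{a_2})+a_0^2\,Q_0(a_0^2,|a_1|^2,|a_2|^2),$$
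with $Q_0$ linear. The following conditions are proved in Appendix A for the dimensions of Theorem 1.1.

- **(H1)** $(A_1-A_{12})(A_2-A_{12})>0$.
- **(H2)** $B\ne0$.
- **(H3)** $J(Y)\neq0$ when $a_0=0$, $a_1>0$, $a_2/i>0$ and $|a_1|^2:|a_2|^2=(A_2-A_{12}):(A_1-A_{12})$.

**Proposition 3.1.** *Assume (H1)–(H3). For every $p=q<p_*$ sufficiently close to $p_*$, system (2.2) with $\kappa=0$ has a positive solution $(U,V)\in\mathcal X^2$ such that*

*(i) the kernel of the linearized system in $\mathcal X^2$ is spanned by $(U_\phi,V_\phi)$;*

*(ii) $\langle U_\phi V_\phi\rangle<0$;*

*(iii) $\langle UV_\phi\rangle\ne0$.*

*Proof.* **Step 1: reduction to $\mathcal H$.** We work in $C^{2,1/2}\cap\mathcal X$. Put $U=1+W+Z$ and $V=1+W-Z$. The system becomes
$$\Delta_SW+\ell(1+W)-\tfrac\ell2(U^p+V^p)=0,\qquad \Delta_SZ+\ell Z+\tfrac\ell2(U^p-V^p)=0. \tag{3.1}$$
Since $\sigma>0$, the implicit function theorem solves the first equation for $W$ as a smooth function of $(Z,p)$. This function is even in $Z$, and
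$$W=-\tfrac{p\sigma}2\,h(Z^2)+O(\|Z\|^4). \tag{3.2}$$
Taylor expansion then gives
$$\tfrac\ell2(U^p-V^p)=p\ell Z-c\,Zf(Z^2)+O(\|Z\|^5). \tag{3.3}$$

Define $p=p(\epsilon)$ by $(p+1)\ell=\lambda+\epsilon^2$. Write $Z=\epsilon Y+Z^\perp$, with $Y$ in a bounded subset of $\mathcal H$ and $Z^\perp$ orthogonal to $\mathcal H$. The component of the second equation orthogonal to $\mathcal H$ determines $Z^\perp=O(\epsilon^3)$. Dividing the remaining component by $\epsilon^3$, we obtain a smooth equation
$$\Phi(Y,\epsilon)=\nabla\Psi(Y)+O(\epsilon^2)=0,\qquad \Psi=\tfrac12\langle Y^2\rangle-\tfrac c4Q(Y).$$
The map $\Phi$ commutes with the rotations $R_t$ and with the involution $Z(s,\phi)\mapsto-Z(s,\frac\pi m-\phi)$. The fixed space of this involution in $\mathcal H$ is
$$\mathcal H_0=\{a_0=0,\ a_1\in\mathbb R,\ a_2\in i\mathbb R\}.$$

**Step 2: a nondegenerate critical orbit.** Let
$$\mathbf A=\begin{pmatrix}A_1&A_{12}\\A_{12}&A_2\end{pmatrix},\qquad \mathbf r=(A_2-A_{12},\,A_1-A_{12}).$$
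Then $\mathbf A\mathbf r=(\det\mathbf A)(1,1)$. By (H1) the entries of $\mathbf r$ have the same sign, and $Q>0$ gives $\mathbf r\cdot\mathbf A\mathbf r>0$. Hence $\det\mathbf A$ is nonzero and has the sign of these entries. It follows that
$$(|a_1|^2,|a_2|^2)=\frac{2\mathbf r}{c\det\mathbf A},\qquad a_1>0,\quad a_2/i>0,$$
defines a nondegenerate critical point $Y_0$ of $\Psi|_{\mathcal H_0}$. The implicit function theorem in $\mathcal H_0$ gives zeros $Y_\epsilon=Y_0+O(\epsilon^2)$ of $\Phi$. The corresponding $U,V$ are close to $1$, hence positive and smooth.

Transversally to the rotation orbit of $Y_0$, use the coordinates $|a_1|,|a_2|,a_0$ and $\chi=2\arg a_1-\arg a_2$. At $Y_0$ we have $a_0=\cos\chi=0$. The Hessian of $\Psi$ therefore splits into two blocks. The $(|a_1|,|a_2|)$ block is invertible because $\det\mathbf A\ne0$. The $(a_0,\chi)$ block has determinant
$$-\big(\tfrac c4B|a_1|^2|a_2|\big)^2,$$
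which is nonzero by (H2).

So $D_Y\Phi(Y_\epsilon,\epsilon)$ has rank at least $4$ for small $\epsilon$. Its kernel is isomorphic to that of the linearized system, which contains $(U_\phi,V_\phi)\neq0$. This proves (i). Also
$$\langle U_\phi V_\phi\rangle=\langle W_\phi^2-Z_\phi^2\rangle=-\epsilon^2\langle(\partial_\phi Y_0)^2\rangle+O(\epsilon^4),$$
which proves (ii).

**Step 3: proof of (iii).** Multiplying the first equation of (2.2) by $U_\phi$ gives $\langle V^pU_\phi\rangle=0$. Since $U_\phi=2W_\phi-V_\phi$, it follows that $\langle V^pW_\phi\rangle=0$. In the same way $\langle U^pW_\phi\rangle=0$. Now multiply (3.3) by $W_\phi$, integrate, and use (3.2):
$$p\ell\,\langle ZW_\phi\rangle=c\,\langle Zf(Z^2)W_\phi\rangle+O(\epsilon^7)=-\tfrac{cp\sigma}2\,\epsilon^5J(Y_0)+O(\epsilon^7).$$
As $\langle UV_\phi\rangle=2\langle ZW_\phi\rangle$, statement (iii) follows from (H3). ∎

## 4. Proof of Theorem 1.1

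Fix $p_0<p_*$ and a solution $(U,V)$ given by Proposition 3.1. The left side of (2.2) is a smooth map of $(U,V,\kappa,p,q)$, with the functions in $C^{2,1/2}\cap\mathcal X$ and values in $(C^{0,1/2}\cap\mathcal X)^2$. At $\kappa=0$ and $p=q=p_0$, its derivative in $(U,V)$ is
$$\mathcal L(\varphi,\psi)=\big(\Delta_S\varphi+\ell\varphi-p_0\ell V^{p_0-1}\psi,\ \ \Delta_S\psi+\ell\psi-p_0\ell U^{p_0-1}\varphi\big).$$

This operator is Fredholm of index zero and symmetric for the pairing $\langle\varphi\psi'+\psi\varphi'\rangle$. By (i), its range is
$$\{(F,G):\langle FV_\phi+GU_\phi\rangle=0\}.$$
The derivative in $\kappa$ is $-b_1(U_\phi,V_\phi)$, which lies outside this range by (ii). So the derivative in $(U,V,\kappa)$ is onto, with a one-dimensional kernel.

The implicit function theorem now gives a solution of (2.2) for every $(p,q)$ near $(p_0,p_0)$, depending continuously on $(p,q)$. After shrinking the neighbourhood, we may assume that $\gamma,\xi>N-2$, that the solution is positive, and that $\langle UV_\phi\rangle\ne0$. The system is elliptic, so the solution is smooth. Let $\mathcal O$ be the union of these neighbourhoods as $p_0$ varies.

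If $p\ne q$, then $\gamma-\xi=2(p-q)/(pq-1)\neq0$, and hence $\ell_1\ne\ell_2$. Identity (2.3) gives $\kappa\neq0$. Finally, $U_\phi\not\equiv0$ because $\langle VU_\phi\rangle\ne0$. ∎

## 5. The biharmonic equation and proof of Theorem 1.2

### 5.1. The limit system

Let $z$ be a standard Gaussian variable, with expectation $\mathbb E$, and put $\psi=(z^2-1)/\sqrt2$. Then $\mathbb E\psi=0$ and $\mathbb E\psi^2=1$. For $X=(w,b)$ with $0<b<\sqrt2\,w$, the function $U=w+b\psi$ is positive. Define
$$\mathcal G_\mu(X)=\big(-\mathbb E[U\log U],\ \ \mathbb E[\psi U\log U]-\mu b\big).$$

**Lemma 5.1.** *There are $w_*>0$ and $\mu_0\in\mathbb R$ such that, for $\mu$ near $\mu_0$ on one side, the system $\dot X=\mathcal G_\mu(X)$ has a hyperbolic periodic orbit. These orbits shrink to $X_*=(w_*,w_*)$ as $\mu\to\mu_0$, their periods have a finite positive limit, and $w$ is nonconstant along them.*

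*Proof.* Put $\zeta=\log w$, $\eta=\log(b/w)$ and $y=e^\eta\psi$. Define
$$I_0(\eta)=\mathbb E[(1+y)\log(1+y)],\qquad I_1(\eta)=e^{-2\eta}\,\mathbb E[y(1+y)\log(1+y)],\qquad H(\eta)=\mathbb E[y\log(1+y)].$$
Then $H>0$, and differentiation gives
$$I_0'=H,\qquad I_1'=1-e^{-2\eta}H,\qquad H'-H=\mathbb E\frac{y^2}{1+y}>0 .$$
The system reads $\dot\zeta=-\zeta-I_0$ and $\dot\eta=2\zeta+I_0+I_1-\mu$. Eliminating $\zeta$, we obtain the Liénard equation
$$\ddot\eta+D(\eta)\dot\eta+K(\eta)+\mu=0,\qquad D=(e^{-2\eta}-1)H,\qquad K=I_0-I_1,$$
where $K'=(1+e^{-2\eta})H-1$.

**Claim:** $\frac12<H(0)<1$.

With $a=\sqrt2-1$, Gaussian integration by parts gives
$$H(0)=\sqrt2\,\mathbb E\frac{z^2}{z^2+a}.$$
Jensen's inequality gives $H(0)<\sqrt2/(1+a)=1$. By the Cauchy–Schwarz inequality,
$$\mathbb E\frac{z^2}{z^2+a}\ge\frac{\big(\mathbb E[z^2(9-z^2)]\big)^2}{\mathbb E[z^2(9-z^2)^2(z^2+a)]}=\frac{36}{78+42a}>\frac4{11}.$$
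Since $4\sqrt2/11>\frac12$, the claim follows.

Take $\mu_0=-K(0)$ and $w_*=e^{-I_0(0)}$. At $\eta=0$ we have
$$D=0,\qquad D'=-2H\ne0,\qquad K'=2H-1>0.$$
So the eigenvalues at the equilibrium cross the imaginary axis transversally at $\mu=\mu_0$. The first Lyapunov coefficient is a nonzero multiple of
$$D'K''-D''K'=4(H'-H)(H-1)\neq0,$$
evaluated at $\eta=0$. The nondegenerate Hopf bifurcation theorem [9, Theorem 3.4.2 and (3.4.11)] gives the orbits. If $w$ were constant on one of them, then $I_0(\eta)=-\zeta$ would be constant. Since $I_0'>0$, so would $\eta$ be, which is impossible. ∎

### 5.2. Auxiliary results

Let $\varepsilon=p-1$ and $\gamma=4/\varepsilon=N-1+\delta$, where $\delta=\nu/N$. We keep $\nu$ in a fixed compact interval around $\frac32(2-\mu_0)$, and all limits below are uniform in $\nu$. In this section $\ell_1=\ell(\gamma)$ and $\ell_2=\ell(\gamma+2)$, so that $\ell_1\sim N$ and $\ell_2\sim3N$.

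By (2.1), $u=(\ell_1\ell_2)^{1/\varepsilon}r^{-\gamma}U(t,\vartheta)$ solves (1.2) if and only if
$$(M-1)U=\varepsilon F(U), \tag{5.1}$$
where
$$M=\frac{(\Delta_S+\ell(\gamma-\partial_t))(\Delta_S+\ell(\gamma+2-\partial_t))}{\ell_1\ell_2},\qquad F(U)=\frac{U^{1+\varepsilon}-U}\varepsilon.$$

Split $\vartheta=(\vartheta',\vartheta'')\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, with $n_1=\lfloor N/2\rfloor$ and $n_2=N-n_1$. We consider functions of
$$z=L\big(|\vartheta'|^2-|\vartheta''|^2\big)\in[-L,L],\qquad L=\sqrt{N/2}.$$
On such functions
$$\Delta_S=4(L^2-z^2)\partial_z^2+2\big((n_1-n_2)L-Nz\big)\partial_z. \tag{5.2}$$
The orthonormal polynomials $\psi_j$ of degree $j$ in $z$, with positive leading coefficients, satisfy $-\Delta_S\psi_j=\lambda_{2j}\psi_j$. As $N\to\infty$, the law of $z$ converges to the standard Gaussian law together with all its moments. In particular, $\psi_2\to\psi$ coefficientwise.

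Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(\psi_0,\psi_1,\psi_2)$. Let $E=C^3([-L,L];\mathbb C)$, with the norm
$$\|g\|=\langle|\Pi g|^2\rangle^{1/2}+L\sup|g'''|.$$
Then
$$|g^{(i)}(z)|\le C\|g\|(1+|z|)^{2-i},\qquad 0\le i\le3. \tag{5.3}$$
To see this, write $g=T+\varrho$, where $T$ is the quadratic Taylor polynomial of $g$ at $0$. We have $|\varrho^{(i)}|\le|z|^{3-i}\|g\|/L$ and $|z|\le L$. Moreover, $T=\Pi g-\Pi\varrho$ has coefficients bounded by $C\|g\|$.

Let $M(\omega)$ be $M$ with $\partial_t$ replaced by $i\omega$, for $\omega\in\mathbb R$. Its eigenvalue on $\psi_j$ is
$$M_j(\omega)=\frac{(\gamma+2j-i\omega)(\gamma+2j+2-i\omega)}{\gamma(\gamma+2)}\cdot\frac{(1+\delta-2j-i\omega)(3+\delta-2j-i\omega)}{(1+\delta)(3+\delta)}. \tag{5.4}$$
Thus $M_0(0)=1$, and
$$\mu_N:=\frac{M_2(0)-1}\varepsilon\longrightarrow\mu:=2-\tfrac23\nu .$$
Define polynomials $m_0,m_2$ by
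$$M_0(\omega)-1=-\tfrac43i\omega\,m_0(\omega),\qquad M_2(\omega)-M_2(0)=\tfrac43i\omega\,m_2(\omega).$$

**Lemma 5.2.** *The following hold for large $N$.*

*(i) $|1/m_0|+|1/m_2|\le C$ on $\mathbb R$. Moreover, $m_0\to1-\frac{i\omega}4$ and $m_2\to1+\frac{i\omega}4$ locally uniformly as $N\to\infty$.*

*(ii) On $E_1=\{g\in E:\langle g\rangle=\langle g\psi_2\rangle=0\}$, the operator $M(\omega)-1$ has an inverse that is continuous in $\omega$ and has norm at most $C$.*

*Proof.* The limits in (i) follow from (5.4), which also gives $M_1-1\to-(4+\omega^2)/3$. These limits give uniform lower bounds for $|m_0|$, $|m_2|$ and $|M_1-1|$ on $|\omega|\le4$. For $|\omega|\ge4$, use $|M_j(\omega)|\ge\omega^2/4$ together with $|M_j(0)|\le2$ for $j=0,2$. This proves (i), and also (ii) on $\mathbb C\psi_1$.

It remains to treat $\ker\Pi$. Differentiating (5.2) three times gives
$$(\Delta_Sg)'''=(\Delta'-\lambda_6)\,g''',$$
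where $\Delta'$ is the spherical Laplacian for the splitting $(n_1+6,n_2+6)$. Let $g$ be a polynomial. At a maximum point of $|g'''|$ we have $\operatorname{Re}(\overline{g'''}\,\Delta'g''')\le0$. Therefore
$$\sup\big|((\Delta_S+\zeta)g)'''\big|\ge(\lambda_6-\operatorname{Re}\zeta)\sup|g'''|\qquad\text{if }\operatorname{Re}\zeta<\lambda_6 .$$
For such $\zeta$, the operator $\Delta_S+\zeta$ is a bijection of the polynomials in $\ker\Pi$. By density, its inverse extends to $\ker\Pi$ with norm at most $(\lambda_6-\operatorname{Re}\zeta)^{-1}$.

Now $\operatorname{Re}\ell(\gamma-i\omega)\le\ell_1$, $\operatorname{Re}\ell(\gamma+2-i\omega)\le\ell_2$ and $\lambda_6\sim6N$. Hence, on $\ker\Pi$,
$$\|M(\omega)^{-1}\|\le\frac{\ell_1\ell_2}{(\lambda_6-\ell_1)(\lambda_6-\ell_2)}\longrightarrow\frac15 .$$
The series $\sum_{k\ge1}M(\omega)^{-k}$ is the required inverse. ∎

For a Banach space $E$, let $\mathbb W(E)$ be the space of $2\pi$-periodic $E$-valued functions of $\tau$ with norm $\sum_n\|\hat g_n\|$. Put $U_*=w_*(1+\psi_2)$. Since $1/\sqrt2<1$, for large $N$ we have
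$$C^{-1}(1+z^2)\le U_*\le C(1+z^2).$$

**Lemma 5.3.** *There is $r_0>0$, independent of $N$, such that $F$ is holomorphic from the ball $\|U-U_*\|_{\mathbb W(E)}<r_0$ into $\mathbb W(E)$. On this ball*
$$\|F(U)\|\le CL,\qquad \|\Pi F(U)\|\le C,$$
*and every real $U$ satisfies $U\ge U_*/2$.*

*Proof.* Let $\mathcal A$ be $C^3([-L,L])$ with the norm $\sum_{i\le3}\frac1{i!}\sup(1+|z|)^i|g^{(i)}|$. Both $\mathcal A$ and $\mathbb W(\mathcal A)$ are Banach algebras. By (5.3), $G=U/U_*-1$ has norm at most $Cr_0$ in $\mathbb W(\mathcal A)$. Choose $r_0$ so that this is at most $\frac12$. We have
$$F(U)=F(U_*)(1+G)+U_*^{1+\varepsilon}F(1+G).$$
The power series of $F(1+G)$ in $G$ has coefficients of modulus at most $1$. So it converges in $\mathbb W(\mathcal A)$, with a uniform bound.

Since $U_*\le CN$, we have $U_*^\varepsilon\le2$ for large $N$. Hence, for $i\le3$, the $i$-th derivatives of $F(U_*)$ and $U_*^{1+\varepsilon}$ are bounded by
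$$C(1+|z|)^{2-i}\log(2+|z|)\le C(1+|z|)^{3-i}.$$
By Leibniz' rule, the Fourier coefficients of $F(U)$ satisfy
$$\sum_n\sup_z\,(1+|z|)^{i-3}|\hat F_n^{(i)}|\le C,\qquad 0\le i\le3.$$
The case $i=0$ bounds $\Pi F(U)$, and the case $i=3$ bounds the rest of the norm. ∎

### 5.3. Proof of Theorem 1.2

**Step 1: reduction to two modes.** For $\Omega>0$, put $\tau=\frac34\varepsilon\Omega t$ and $\omega_n=\frac34\varepsilon\Omega n$. We look for a real solution of (5.1) of the form
$$U=w(\tau)+b(\tau)\psi_2+R,\qquad R\in\mathbb W(E_1),$$
where $X=(w,b)$ satisfies $\|w-w_*\|+\|b-w_*\|\le r_0/4$ in $\mathbb W(\mathbb R)$.

Let $\mathcal K$ act on the $n$-th Fourier coefficient by projecting onto $E_1$ and then applying $(M(\omega_n)-1)^{-1}$. The $E_1$-component of (5.1) is
$$R=\varepsilon\,\mathcal KF(w+b\psi_2+R).$$
By Lemmas 5.2 and 5.3 and Cauchy's estimate, on the ball $\|R\|\le r_0/4$ the right side has norm and Lipschitz constant $O(\varepsilon L)=O(N^{-1/2})$. So there is a unique solution $R(X,\Omega)$ in this ball. It is real and is $O(N^{-1/2})$. It is continuous in $(X,\Omega)$, because $\mathcal K$ is strongly continuous in $\Omega$.

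The two remaining components of (5.1) are
$$\Omega X'=\mathcal M_N\,\mathcal G^N(X,\Omega),\qquad \mathcal G^N=\big(-\langle F(U)\rangle,\ \langle\psi_2F(U)\rangle-\mu_Nb\big). \tag{5.5}$$
Here $\mathcal M_N$ is the Fourier multiplier $\operatorname{diag}\big(1/m_0(\omega_n),1/m_2(\omega_n)\big)$.

**Step 2: the limit $N\to\infty$.** We claim that $\mathcal G^N(X,\Omega)\to\mathcal G_\mu(X)$ in $\mathbb W(\mathbb R^2)$, uniformly in $(X,\Omega)$.

By Cauchy's estimate for $\Pi F$, dropping $R$ changes $\mathcal G^N$ by $O(N^{-1/2})$. What remains is the substitution of $(w(\tau),b(\tau))$ into a holomorphic function of two variables. These functions are uniformly bounded on the polydisc of radius $r_0/2$ about $X_*$.

They converge pointwise to $\mathcal G_\mu$. Indeed, $F(w+b\psi_2)$ converges locally uniformly in $z$ to $(w+b\psi)\log(w+b\psi)$, it is dominated by $C(1+|z|)^3$, and the law of $z$ converges with all moments. So their Taylor coefficients converge and obey uniform Cauchy bounds. This gives uniform convergence in the Banach algebra $\mathbb W$, which proves the claim.

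By Lemma 5.2(i), $\mathcal M_N$ is uniformly bounded and tends to the identity on each Fourier mode. Hence
$$(1+\partial_\tau)^{-1}(\mathcal M_N-1)\to0$$
in operator norm, locally uniformly in $\Omega$.

**Step 3: persistence of the cycle.** By Lemma 5.1, we can fix $\mu_1$ near $\mu_0$ and a hyperbolic $2\pi$-periodic solution of $\Omega_1X_1'=\mathcal G_{\mu_1}(X_1)$ lying in the interior of the ball of Step 1. Define
$$\mathcal T_N(X,\Omega)=\Big((1+\partial_\tau)^{-1}\big(X+\Omega^{-1}\mathcal M_N\mathcal G^N(X,\Omega)\big),\ \ \Omega+\int_0^{2\pi}(X-X_1)\cdot X_1'\,d\tau\Big).$$
This map is continuous and compact near $(X_1,\Omega_1)$, and its fixed points solve (5.5). Let $\mathcal T$ be the same map with $\mathcal M_N\mathcal G^N$ replaced by $\mathcal G_{\mu_1}$. It fixes $(X_1,\Omega_1)$.

An element $(\tilde X,\tilde\Omega)$ of the kernel of $I-D\mathcal T(X_1,\Omega_1)$ satisfies
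$$\Omega_1\tilde X'-D\mathcal G_{\mu_1}(X_1)\tilde X=-\tilde\Omega X_1',\qquad \int_0^{2\pi}\tilde X\cdot X_1'\,d\tau=0 .$$
The Floquet multiplier $1$ is algebraically simple, so $\tilde\Omega=0$ and $\tilde X=0$. Thus $I-\mathcal T$ has Leray–Schauder degree $\pm1$ on a small ball about $(X_1,\Omega_1)$, and it is bounded away from zero on the boundary. Take the ball so small that $w$ is nonconstant at each of its points.

By Step 2, $I-\mathcal T_N$ has the same degree when $N$ is large and $\mu=2-\frac23\nu$ lies in a small fixed interval about $\mu_1$. So $\mathcal T_N$ has a fixed point.

The resulting $U$ is continuous, positive and periodic in $t$. It satisfies (5.1) when tested against every $e^{in\tau}\psi_j$. By invariance under $O(n_1)\times O(n_2)$, it therefore satisfies (5.1) in the sense of distributions, and it is smooth by elliptic regularity. Its spherical mean is the nonconstant function $w$. ∎

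## Appendix A. Verification of (H1)–(H3)

In cases (a) and (c), every quantity below is determined by
$$-\Delta_S(s^je^{il\phi})=\big(\lambda_{2j}s^j-(4j^2-l^2)s^{j-1}\big)e^{il\phi},\qquad \langle s^j\rangle=\frac{j!}{(N/2)_j}, \tag{A.1}$$
where $(a)_j=a(a+1)\cdots(a+j-1)$. Case (b) is case (a) with $\Delta_S$ multiplied by $4$.

It is convenient also to write $Y=\sum_j y_jg_{|j|}e^{ijm\phi}$. On $\mathcal H_0$ we put $y_1=\alpha$ and $y_2=i\beta$. Counting frequencies in $\phi$ shows that $J=\alpha^2\beta(J_1\alpha^2+J_2\beta^2)$ there.

**Lemma A.1.** *Conditions (H1)–(H3) hold for all large $N$.*

*Proof.* As $N\to\infty$, we have $\sigma\to4$ and $\theta\to12$. The variable $x=Ns/2$ converges to an exponential variable, with moments $j!$. Up to constant factors, the polynomials $g_j$ converge to
$$g_0=x^2-4x+2,\qquad g_1=x^2-3x,\qquad g_2=x^2 .$$
The mean of $Y^2$ contributes equally to $A_1$, $A_2$ and $A_{12}$, and contributes nothing to $B$ or $J$. On the other components of $Y^2$, the operator $f$ tends to the identity. So we may compute with $f=1$.

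We have $\langle g_1^2\rangle=6$, $\langle g_2^2\rangle=24$, $\langle g_1^4\rangle=7704$, $\langle g_2^4\rangle=40320$ and $\langle g_1^2g_2^2\rangle=16560$. Therefore
$$A_1-A_{12}\to6\cdot214-12\cdot115=-96,\qquad A_2-A_{12}\to6\cdot70-12\cdot115=-960 .$$
The limit of $B$ is a positive multiple of $\langle g_0g_1^2g_2\rangle=9792$. This proves (H1) and (H2).

By (A.1), the coefficients of $e^{2ik\phi}$, $k=1,\dots,4$, in $2N\,h(Y^2)$ tend to
$$2i\alpha\beta\Big(\tfrac{x^4}4+\tfrac{x^3}4+x^2+3x\Big),\quad \alpha^2\Big(\tfrac{x^4}4-x^3+2x^2\Big),\quad 2i\alpha\beta\Big(\tfrac{x^4}4-\tfrac{5x^3}{12}\Big),\quad -\beta^2\tfrac{x^4}4 .$$
The corresponding coefficients of $Y^3$ are
$$3\alpha^3g_1^3+6\alpha\beta^2g_1g_2^2,\quad i(6\alpha^2\beta g_1^2g_2+3\beta^3g_2^3),\quad \alpha^3g_1^3-3\alpha\beta^2g_1g_2^2,\quad 3i\alpha^2\beta g_1^2g_2 .$$
Integration gives
$$2NJ\to-41472\,\alpha^2\beta\,(7\alpha^2+80\beta^2).$$
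So $J_1$ and $J_2$ are both negative for large $N$, and (H3) holds. ∎

**Lemma A.2.** *Conditions (H1)–(H3) hold for $N=3$ and $N=4$.*

*Proof.* Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$ on $S^2$. Then
$$Q=\sum_{k=0,2,\dots,16}f_k\,\langle(\Pi_kY^2)^2\rangle,$$
where the eigenvalues $f_k$ of $f$ are positive and decreasing. Correspondingly, $A_1=\sum_k f_kA_1^k$, and similarly for $A_2$ and $A_{12}$.

**Step 1: condition (H1).** Let $C_k(i,j)$ be the Clebsch–Gordan coefficient $(8\,i\,8\,j\,|\,k,\,i+j)$, and put $w_k=289\,C_k(0,0)^2/(2k+1)$. The product formula for spherical harmonics [13] gives
$$\begin{aligned}A_1^k&=w_k\big[4C_k(4,-4)^2+2C_k(4,4)^2\big],\\ A_2^k&=w_k\big[4C_k(8,-8)^2+2C_k(8,8)^2\big],\\ A_{12}^k&=4w_k\big[C_k(4,-4)C_k(8,-8)+C_k(8,-4)^2+C_k(8,4)^2\big].\end{aligned}$$
These are rational numbers, and all three equal $4$ for $k=0$. To within $0.01$, their differences are as follows.

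| $k$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 |
|---|---|---|---|---|---|---|---|---|
| $A_1^k-A_{12}^k$ | 0.85 | 1.01 | −0.63 | −0.53 | 0.08 | 0.30 | −0.91 | 1.08 |
| $A_2^k-A_{12}^k$ | 4.25 | 2.27 | −0.85 | −1.19 | −0.66 | −0.53 | −2.12 | 4.34 |

In each row all partial sums are positive. Summation by parts gives $A_1>A_{12}$ and $A_2>A_{12}$.

**Step 2: reduction modulo a prime.** To prove (H2) and (H3), we map the relevant numbers to a finite field in which only $\Pi_{16}$ survives.

For $N=3$ we have $135^2-37=4\cdot4547$. So $\gamma_*\mapsto-135$ defines a ring homomorphism from $\mathbb Z[\gamma_*]$ to the field $\mathbb Z/4547$.

For $N=4$ we have $\gamma_*^2-\gamma_*-146=0$ and $542^2+542-146=80\cdot3677$. So $\gamma_*\mapsto-542$ defines a homomorphism to the field $\mathbb Z/3677$.

In each case, extend the homomorphism to fractions whose denominators have nonzero image. All the rational coefficients and moments that occur have denominators with prime factors at most $41$, so they lie in its domain.

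Let $1/d$ be the eigenvalue of $h$ in degree $16$. Then $d=2(\gamma_*+135)$ for $N=3$, and $d=2(\gamma_*+542)$ for $N=4$. So $d\mapsto0$. The reciprocals of the eigenvalues of $h$ in degrees $0,2,\dots,14$ have nonzero images, and so does $\theta$. Hence
$$dh\mapsto\Pi_{16},\qquad d\theta^{-1}f\mapsto\Pi_{16}.$$

Let $G_k(s)e^{4ik\phi}$, $0\le k\le4$, be the spherical harmonics of degree $16$ with $G_k$ monic of degree $8$. Comparing leading coefficients gives
$$S:=\Pi_{16}(Y^2)=\sum_{k=-4}^4\Big(\sum_{i+j=k}y_iy_j\Big)G_{|k|}\,e^{4ik\phi}.$$
The norms are
$$\langle g_j^2\rangle=\langle s^8\rangle\Big/\binom{16}{8+4j},\qquad \langle G_k^2\rangle=\langle s^{16}\rangle\Big/\binom{32}{16+4k}.$$
Below, a *unit* means a nonzero rational number whose numerator and denominator have only prime factors at most $41$.

The coefficient of $y_0\operatorname{Re}(y_1^2\overline{y_2})$ in $\langle S^2\rangle$ is $16\langle G_1^2\rangle+8\langle G_2^2\rangle$. This is a unit, because
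$$2\binom{32}{24}+\binom{32}{20}=2^7\cdot3\cdot5\cdot11\cdot13\cdot29\cdot31 .$$
So (H2) holds.

**Step 3: condition (H3).** From the norms above, $A_1^{16}-A_{12}^{16}$ and $A_2^{16}-A_{12}^{16}$ are a common unit times $11285$ and $45139$ respectively. Also $\binom{16}{12}=1820$. So at the point specified in (H3),
$$\frac{\alpha^2}{\beta^2}=1820\,\frac{A_2-A_{12}}{A_1-A_{12}}\ \longmapsto\ 1820\cdot\frac{45139}{11285}. \tag{A.2}$$

The coefficients of $d^2\theta^{-1}J$ have the same images as those of $\langle YSS_\phi\rangle=-\frac12\langle Y_\phi S^2\rangle$. Put
$$T_{k,k+1}=\langle g_1G_kG_{k+1}\rangle,\qquad T_{k,k+2}=\langle g_2G_kG_{k+2}\rangle,\qquad T_{11}=\langle g_2G_1^2\rangle .$$
The coefficients of $G_ke^{4ik\phi}$ in $S$, for $k=0,\dots,4$, are $2(\alpha^2+\beta^2)$, $2i\alpha\beta$, $\alpha^2$, $2i\alpha\beta$ and $-\beta^2$. Therefore
$$\langle Y_\phi S^2\rangle=32\,\alpha^2\beta\,(t_1\alpha^2+t_2\beta^2),$$
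where
$$t_1=2T_{01}-T_{12}+T_{23}-2T_{02},\qquad t_2=2T_{01}+T_{34}+2T_{11}-2T_{02}-4T_{13}+T_{24}.$$

The $T$'s can be computed from (A.1). A quicker route is the classical generating function for $3j$-symbols. If the three azimuthal numbers are $a-8$, $b-16$ and $c-16$, with sum zero, then $T$ equals a fixed unit times
$$\frac{\text{coefficient of }\ x_1^ax_2^bx_3^c\ \text{ in }\ (x_1-x_2)^8(x_1-x_3)^8(x_2-x_3)^{24}}{\binom{16}a\binom{32}b\binom{32}c}.$$
Up to a common unit, the values are
$$T_{01}=1430,\quad T_{12}=-17963,\quad T_{23}=295113,\quad T_{34}=5080338900,$$
$$T_{11}=251940,\quad T_{02}=552552,\quad T_{13}=6216210,\quad T_{24}=451585680 .$$
Thus $t_1=-789168$ and $t_2=5506461376$, and
$$1820\cdot\frac{45139}{11285}\,t_1+t_2=-\frac{2^{13}\cdot65724763}{37\cdot61}.$$
Finally,
$$65724763\equiv2425\pmod{4547},\qquad 65724763\equiv2065\pmod{3677}.$$
By (A.2), the number $d^2\theta^{-1}(J_1\alpha^2/\beta^2+J_2)$ has nonzero image. So it is nonzero, and (H3) holds. ∎
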